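# Higher Sklyanin algebras of $BC$ type and the elliptic reflection equation

Claude

*Autonomous unpublished manuscript*

**Abstract**

For every $m\geq1$ we construct an elliptic quadratic algebra with $4m$ generators, together with its extension by four central generators. The defining relations are explicit and are equivalent to the reflection equation with Baxter's eight-vertex $R$-matrix. We prove that for all nondegenerate values of the parameters these algebras have the Hilbert series of a polynomial ring and are Koszul, Artin-Schelter regular noetherian domains. At points of finite order they are finite modules over their centers. The case $m=1$ contains the Sklyanin algebra, its $BC_1$ generalization and the general Mikhailov-Skrypnyk algebra, which thus acquires an $R$-matrix quantization. For $m\geq2$ the algebras do not belong to the Feigin-Odesskii family.

# 1 Introduction

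We first review the elliptic algebras that serve as a model for this work, and then state the results.

## 1.1 An overview

**The Sklyanin algebra.** Throughout the paper $(i,j,k)$ is a cyclic permutation of $(1,2,3)$, Greek indices run over $0,1,2,3$, and $[X,Y]_\pm=XY\pm YX$. From the quantum exchange relation Sklyanin [17] obtained the algebra

$$\mathcal A:\qquad [S_i,S_j]_-=\imath[S_0,S_k]_+\,,\qquad J_k[S_0,S_k]_-=\imath(J_j-J_i)[S_i,S_j]_+\,.\tag{1.1}$$

We always assume that its parameters are *nondegenerate*:

$$J_k\neq0\,,\qquad J_i\neq J_j\,,\qquad \Delta_k:=J_i+J_j-J_k\neq0\,.\tag{1.2}$$

Smith and Stafford [20] proved that $\mathcal A$ is a noetherian domain with Hilbert series $(1-t)^{-4}$, and that it is Koszul and Artin-Schelter regular. A connected graded algebra $A$ is Koszul if the trivial module $\mathbb C$ has a linear free resolution. It is Artin-Schelter regular of dimension $n$ if it has polynomial growth and global dimension $n$, and $\mathrm{Ext}^\bullet_A(\mathbb C,A)$ is one-dimensional.

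**Elliptic algebras with more generators.** The main generalization of (1.1) is the family $Q_{n,k}$ of Feigin and Odesskii [14]. Tate and Van den Bergh [23] established all the above properties for $Q_{n,1}$. For arbitrary $k$, Chirvasitu, Kanda and Smith [4] obtained the Hilbert series and the Koszul property at points of infinite order, and regularity outside a countable set of parameters. The algebras given by the exchange relation for Lax operators with several poles were written down in [3].

**The reflection equation.** Put $\Gamma=\mathbb Z+\tau\mathbb Z$ and $\vartheta_\alpha(z)=\theta_{\alpha+1}(z|\tau)$. Baxter's $R$-matrix is

$$R(z)=\sum_\alpha W_\alpha(z)\,\sigma_\alpha\otimes\sigma_\alpha\,,\qquad W_\alpha(z)=\frac{\vartheta_\alpha(z+\hbar)}{\vartheta_\alpha(\hbar)}\,.\tag{1.3}$$

Integrable boundaries are described by the reflection equation [18]

$$R_{12}(z-w)K_1(z)R_{12}(z+w)K_2(w)=K_2(w)R_{12}(z+w)K_1(z)R_{12}(z-w)\,.\tag{1.4}$$

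Levin, Olshanetsky and Zotov [11] derived from (1.4) the $BC_1$ Sklyanin algebra, which deforms (1.1) by three constants. Mostovskii and Zotov [13] found a further deformation, realized by quadratic elements of $\mathcal A$, and related it to the Ruijsenaars-van Diejen Hamiltonian. They identified it with a special case of an algebra of Mikhailov and Skrypnyk [12]. They also noted that they know no $R$-matrix quantization of the latter algebra in general.

All these algebras have four non-central generators. We are not aware of a counterpart of the Smith-Stafford theorem for solutions of (1.4) with more generators.

## 1.2 Purpose of the paper

**The algebras $\mathcal R_m$ and $\mathcal S_m$.** Set $e_0=0$ and $e_k=J_k$. Take four polynomials $g_\alpha(x)$ of degree at most $m$, and regard their $4m+4$ coefficients as generators. Write

$$f_\alpha(x)=\frac{g_\alpha(x)}{x-e_\alpha}\,,\qquad \nu_\alpha=g_\alpha(e_\alpha)\,,$$

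$$C_{\alpha\beta}=[f_\alpha(x),f_\beta(y)]_-\,,\qquad T_{\alpha\beta}=\frac{[g_\alpha(x),g_\beta(y)]_+-[g_\alpha(y),g_\beta(x)]_+}{x-y}\,.$$

The algebra $\mathcal R_m$ is defined by the following identities in $x$ and $y$:

$$C_{\alpha\beta}+C_{\beta\alpha}=0\,,\tag{1.5}$$

$$\Delta_k\,C_{ij}=-2\imath\,T_{0k}\,,\qquad \Delta_k\,C_{0k}=-2\imath\,T_{ij}\,.\tag{1.6}$$

The $\nu_\alpha$ are central. We put $\mathcal S_m=\mathcal R_m/(\nu_0,\dots,\nu_3)$. In $\mathcal S_m$ the $f_\alpha$ are polynomials of degree at most $m-1$.

Up to a common factor, which does not affect the algebras, the triples (1.2) are exactly

$$J_k=\frac{\vartheta_k(0)\vartheta_k(2\hbar)}{\vartheta_k(\hbar)^2}\,,\qquad 4\hbar\notin\Gamma\,.\tag{1.7}$$

**Theorem 1.1** *Let $m\geq1$ and $4\hbar\notin\Gamma$. Let $A=\mathcal S_m$ and $n=4m$, or $A=\mathcal R_m$ and $n=4m+4$.*

1. *$A$ is a Koszul algebra with Hilbert series $(1-t)^{-n}$.*
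2. *$A$ is a left and right noetherian domain, and it is Artin-Schelter regular of dimension $n$.*
3. *If $\hbar$ has finite order modulo $\Gamma$, then $A$ is a finite module over its center.*

By the first statement, $\nu_0,\dots,\nu_3$ is a regular sequence. Hence assigning arbitrary complex values to the $\nu_\alpha$ gives a filtered algebra $\mathcal R_m(\nu)$ with associated graded algebra $\mathcal S_m$. It is again a noetherian domain.

**$R$-matrix quantization.** Define

$$K(z)=\sum_\alpha f_\alpha\big(x(z)\big)\,\frac{\vartheta_\alpha(z+2\hbar)}{\vartheta_\alpha(\hbar)}\,\sigma_\alpha\,,\qquad x(z)=\frac{\vartheta_0(z)\vartheta_0(z+2\hbar)}{\vartheta_0(z+\hbar)^2}\,.\tag{1.8}$$

**Theorem 1.2** *The reflection equation (1.4) for the matrix (1.8) is equivalent to (1.5)–(1.6). Every Mikhailov-Skrypnyk algebra whose constants $\mathcal D_1,\mathcal D_2,\mathcal D_3$ (see Section 2.4) are nonzero and distinct is isomorphic to some $\mathcal R_1(\nu)$.*

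This supplies the quantization that was missing in [13]. We also show that for $m\geq2$ the algebra $\mathcal S_m$ is not isomorphic to any $Q_{n,k}$. We do not determine the full center of $\mathcal S_m$.

**Methods.** The upper bound on the Hilbert series comes from a Koszul filtration in the sense of [5, 15]. Its members depend on a point of the elliptic curve. They generalize the line and point modules of [10] and correspond to Baxter's vectors [2], which were applied to open chains in [6]. The lower bound combines the Yang-Baxter equation (cf. [7]) with a theorem of Drinfeld.

At points of finite order we construct central elements by an elliptic version of Tarasov's averaging [22]. The ring-theoretic properties at all other points follow by reduction to positive characteristic, an idea taken from [1, 23].

**Organization of the paper.** Section 2 proves Theorem 1.2. Sections 3 and 4 give the Hilbert series and the Koszul property. Central elements are constructed in Section 5, and Section 6 completes the proof of Theorem 1.1. Section 7 compares our algebras with $Q_{n,k}$ and gives representations by difference operators. The theta function identities are collected in Appendix A.

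# 2 Commutation relations and the reflection equation

## 2.1 The space of relations

Let $V$ be the span of the generators of $\mathcal R_m$, and let $\mathrm{Rel}\subset V\otimes V$ be the span of the relations.

**Lemma 2.1** *The elements $\nu_\alpha$ are central, and $\mathrm{Rel}$ projects isomorphically onto $\Lambda^2V$.*

**Proof.** The expression $T_{\alpha\beta}=-T_{\beta\alpha}$ is a symmetric polynomial of degree at most $m-1$ in each of $x,y$. Hence the residues of (1.5)–(1.6) say exactly that the $\nu_\alpha$ are central.

Since $C_{\beta\alpha}(x,y)=-C_{\alpha\beta}(y,x)$, the rest of (1.5) says that $C_{\alpha\beta}$ is symmetric in $x,y$. This gives $10\binom m2$ relations. The rest of (1.6) gives $6\binom{m+1}2$ relations. The commutator parts of these $\binom{4m}2$ relations span all commutators of the remaining $4m$ generators. ■

For $c\in\mathbb C^4$ write $f_c=\sum c_\alpha f_\alpha$ and $g_c=\sum c_\alpha g_\alpha$. For $a,b\in\mathbb C^4$ define a bivector $L(a,b)\in\Lambda^2\mathbb C^4$ by

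$$\begin{aligned}L_{0k}&=-J_k(a_0b_k+a_kb_0)+\tfrac{\imath}2\Delta_k(a_ib_j-a_jb_i)\,,\\ L_{ij}&=(J_i-J_j)(a_ib_j+a_jb_i)+\tfrac{\imath}2\Delta_k(a_0b_k-a_kb_0)\,.\end{aligned}\tag{2.1}$$

**Lemma 2.2** *In $\mathcal R_m$ we have*

$$g_a(x)g_b(y)-g_a(y)g_b(x)=\frac{x-y}2\sum_{\alpha<\beta}L_{\alpha\beta}(a,b)\,C_{\alpha\beta}\,.\tag{2.2}$$

**Proof.** Split each product into an anticommutator and a commutator, and use the symmetry of $C_{\alpha\beta}$ in $x,y$. This gives

$$g_\alpha(x)g_\beta(y)-g_\alpha(y)g_\beta(x)=\frac{x-y}{2}\big(T_{\alpha\beta}+(e_\alpha-e_\beta)C_{\alpha\beta}\big)\,.$$

Now eliminate $T_{\alpha\beta}$ by (1.6). ■

## 2.2 Elliptic parametrization

The relations are preserved by the rescaling $(J,x)\to(\lambda J,\lambda x)$. Let $\epsilon_0=-1$ and $\epsilon_k=1$, so that $\vartheta_\alpha(-z)=\epsilon_\alpha\vartheta_\alpha(z)$. Let $\omega_\alpha$ be the half-period at which $\vartheta_\alpha$ vanishes. For the parameters (1.7) one has [13, (3.26)]

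$$\Delta_k=J_iJ_jq_k\,,\qquad q_k=\vartheta_k(0)^2/\vartheta_k(\hbar)^2\,.\tag{2.3}$$

The function $x(z)$ is a constant multiple of $\wp(z+\hbar)-\wp(\hbar)$, and $e_\alpha=x(\omega_\alpha)$. Comparison of zeros and poles gives

$$\begin{aligned}x(z)-e_\alpha&=-\epsilon_\alpha\frac{\vartheta_0(\hbar)^2\,\vartheta_\alpha(z)\vartheta_\alpha(z+2\hbar)}{\vartheta_\alpha(\hbar)^2\,\vartheta_0(z+\hbar)^2}\,,\\ x(z)-x(w)&=\frac{\vartheta_0(\hbar)^2\,\vartheta_0(z-w)\vartheta_0(z+w+2\hbar)}{\vartheta_0(z+\hbar)^2\vartheta_0(w+\hbar)^2}\,.\end{aligned}\tag{2.4}$$

Every nondegenerate triple arises in this way. Indeed, the numbers $q_k=\Delta_k/(J_iJ_j)$ are nonzero and distinct. On the elliptic curve $Y^2=\prod_k(1-q_kx)$ take for $\hbar$ a point with $x=0$. Its translates by the points of order two have $x=(q_i+q_j-q_k)/(q_iq_j)=J_k$.

Let $E=\mathbb C/2\Gamma$. It is embedded in $\mathbb P^3$ as a quartic by the vector

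$$p_\alpha(s)=\imath^{\delta_{\alpha,2}}\vartheta_\alpha(\hbar)\vartheta_\alpha(s)\,.$$

For $P=p(s-2\hbar)$ and $b=p(s)$ we have

$$\begin{gathered}U_k:=P_ib_j-P_jb_i-\imath(P_0b_k+P_kb_0)=0\,,\\ U'_k:=J_k(P_0b_k-P_kb_0)-\imath(J_j-J_i)(P_ib_j+P_jb_i)=0\,,\\ \sum_\alpha P_\alpha b_\alpha=\sum_\alpha e_\alpha P_\alpha b_\alpha=0\,,\end{gathered}\tag{2.5}$$

and also

$$L\big(p(s+4\hbar),p(s)\big)=0\,.\tag{2.6}$$

These identities follow from (A.1)–(A.3). The identities (2.5) express the known representation $S_\alpha\mapsto p_\alpha(s)e^{2\hbar\partial_s}$ of $\mathcal A$, in which both Casimir elements vanish [13, (3.15)–(3.16)]. The identity (2.6) is [13, Lemma 2.1] evaluated in this representation.

## 2.3 Equivalence with the reflection equation

We prove the first statement of Theorem 1.2. Indices are added by the rule $\sigma_\alpha\sigma_\beta\propto\sigma_{\alpha+\beta}$, and the signs $\chi$ are defined by $\sigma_\alpha\sigma_\beta=\chi(\alpha,\beta)\sigma_\beta\sigma_\alpha$. Write $K=\sum K_\alpha\sigma_\alpha$ and

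$$c_{\rho\alpha}=\sum_\mu\chi(\rho,\mu)\,W_{\rho+\alpha+\mu}(z-w)\,W_\mu(z+w)\,.$$

The coefficient of $\sigma_\rho\otimes\sigma_{\rho'}$ in the difference of the two sides of (1.4) is

$$\sum_{\alpha+\beta=\rho+\rho'}c_{\rho\alpha}\Big(\pi_{\alpha\beta}K_\alpha(z)K_\beta(w)-\overline{\pi_{\alpha\beta}}\,K_\beta(w)K_\alpha(z)\Big)\,.\tag{2.7}$$

Here the phases are defined by $\sigma_\lambda\sigma_\alpha\otimes\sigma_\lambda\sigma_\beta=\pi_{\alpha\beta}\,\sigma_\rho\otimes\sigma_{\rho'}$ with $\lambda=\rho+\alpha$.

If $\rho=\rho'$, the phases are real, and (2.7) is a combination of the $C_{\alpha\alpha}$ at $x=x(z)$, $y=x(w)$.

Let $\rho\neq\rho'$ and $k=\rho+\rho'$. Order the complementary pair of indices $(\gamma,\delta)$ by the rule $(0,k)\leftrightarrow(i,j)$, $(k,0)\leftrightarrow(j,i)$. Then (2.7) equals

$$\begin{gathered}c_{\rho\rho}[K_\rho(z),K_{\rho'}(w)]_-+c_{\rho\rho'}[K_{\rho'}(z),K_\rho(w)]_-\\+\imath\epsilon_\gamma\epsilon_\delta\Big(c_{\rho\gamma}[K_\gamma(z),K_\delta(w)]_+-c_{\rho\delta}[K_\delta(z),K_\gamma(w)]_+\Big)\,.\end{gathered}\tag{2.8}$$

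To compute $c_{\rho\alpha}$ for $\alpha\neq\rho$, pair the terms $\mu$ and $\rho+\alpha+\mu$. Apply (A.1)–(A.2) with $(u,v)=(z+\hbar,w)$, and then once more with $(u,v)=(z+\hbar,\hbar)$. The result is

$$c_{\rho\alpha}=d\,\vartheta_\rho(z+2\hbar)\vartheta_\alpha(z)\prod_{\mu\neq\rho,\alpha}\vartheta_\mu(w)\,,\qquad d=\frac2{\prod_\mu\vartheta_\mu(\hbar)}\,.\tag{2.9}$$

The remaining coefficient satisfies

$$\begin{gathered}c_{\rho\rho}\,\vartheta_{\rho'}(w+2\hbar)-d\,\vartheta_{\rho'}(z)\vartheta_{\rho'}(z+2\hbar)\,\vartheta_\rho(w+2\hbar)\vartheta_\gamma(w)\vartheta_\delta(w)\\=\frac{\Delta_k}{\vartheta_0(\hbar)^2}\,\vartheta_{\rho'}(w)\,\vartheta_0(z-w)\vartheta_0(z+w+2\hbar)\,.\end{gathered}\tag{2.10}$$

Indeed, the left-hand side is an even theta function of order two in $z+\hbar$. At $z=w$ we have $c_{\rho\rho}=c_{\rho\rho'}$, so it vanishes there by (2.9). It is therefore $\vartheta_0(z-w)\vartheta_0(z+w+2\hbar)$ times an entire function of $w$. This function has the multipliers of $\vartheta_{\rho'}(w)$, so it is proportional to $\vartheta_{\rho'}(w)$. The constant is found from (2.3) at $w=\omega_{\rho'}-2\hbar$, where the term with $c_{\rho\rho}$ disappears.

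Substitute (2.9), (2.10) and (2.4) into (2.8). Modulo $C_{\rho\rho'}+C_{\rho'\rho}$ we obtain

$$\frac{\vartheta_\rho(z+2\hbar)\vartheta_{\rho'}(w)\vartheta_0(z-w)\vartheta_0(z+w+2\hbar)}{\vartheta_\rho(\hbar)\vartheta_{\rho'}(\hbar)\vartheta_0(\hbar)^2}\,\big(\Delta_kC_{\rho\rho'}+2\imath T_{\gamma\delta}\big)\,.$$

Thus each of the 16 components of (1.4) is a linear combination of the $10+6$ relations (1.5)–(1.6). For generic $z,w$ the components are linearly independent as combinations of the symbols $K_\alpha(z)K_\beta(w)$ and $K_\beta(w)K_\alpha(z)$, because $R(z-w)$ and the partial transpose of $R(z+w)$ are invertible. Hence the two systems are equivalent. ■

By (2.4), up to a scalar function the matrix (1.8) has the form

$$K(z)=\sum_\alpha\frac{G_\alpha\big(\wp(z+\hbar)\big)}{\vartheta_\alpha(z)}\,\sigma_\alpha\,,\tag{2.11}$$

where the $G_\alpha$ are polynomials of degree at most $m$ whose coefficients form a basis of $V$. For $m=0$ this is the numerical solution of [8], and $\mathcal R_0=\mathbb C[\nu_0,\dots,\nu_3]$.

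## 2.4 The case $m=1$ and the Mikhailov-Skrypnyk algebra

For $m=1$ write $f_\alpha=X_\alpha+\nu_\alpha/(x-e_\alpha)$. The relations become

$$\begin{aligned}\Delta_k[X_i,X_j]_-&=2\imath J_k[X_0,X_k]_++4\imath(\nu_0X_k-\nu_kX_0)\,,\\ \Delta_k[X_0,X_k]_-&=2\imath(J_j-J_i)[X_i,X_j]_++4\imath(\nu_iX_j-\nu_jX_i)\,.\end{aligned}\tag{2.12}$$

At $\nu=0$ this is the Sklyanin algebra with $\hbar$ doubled. In the notation of [13], the relations (2.40)–(2.41) of that paper are (2.12) with $X_\alpha=US_\alpha-u_\alpha\delta_1/2$ and $\nu_\alpha=u_\alpha(\delta_2-e_\alpha\delta_1)/2$.

We use the Mikhailov-Skrypnyk algebra in the form quoted in [13, (2.68)–(2.69)]. It has generators $Y_\alpha$ and relations

$$\begin{aligned}\mathcal D_k[Y_i,Y_j]_-&=-h\big((\mathbf c+\mathbf d\mathbf j_k)[Y_0,Y_k]_++2(\mathbf a+\mathbf b\mathbf j_k)Y_k+2\mathbf d\mathbf k_kY_0+2\mathbf b\mathbf k_k\big)\,,\\ [Y_0,Y_k]_-&=h\big((\mathbf j_i-\mathbf j_j)[Y_i,Y_j]_++2(\mathbf k_iY_j-\mathbf k_jY_i)\big)\,,\end{aligned}\tag{2.13}$$

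where $\mathcal D_k=1+h^2\mathbf j_k\big(\mathbf c+(\mathbf j_i+\mathbf j_j)\mathbf d\big)$.

We prove the second statement of Theorem 1.2. Put

$$\ell_0=\mathbf c+\mathbf dx\,,\qquad \ell_k=x-\mathbf j_k\,,\qquad f_0=Y_0+\frac{\mathbf a+\mathbf bx}{\ell_0}\,,\qquad f_k=Y_k-\frac{\mathbf k_k}{\ell_k}\,,$$

and form $T_{\alpha\beta}$ from $g_\alpha=\ell_\alpha f_\alpha$. Direct substitution turns (2.13) into

$$C_{ij}=\kappa_kT_{0k}\,,\qquad C_{0k}=\kappa'_kT_{ij}\,,\tag{2.14}$$

with $\kappa_k=h/\mathcal D_k$ and $\kappa'_k=h$.

Define $[\alpha\beta]$ by $\ell_\alpha(x)\ell_\beta(y)-\ell_\alpha(y)\ell_\beta(x)=(x-y)[\alpha\beta]$. The form (2.14) and the numbers $I_k=\kappa_k\kappa'_k[0k][ij]$ are preserved by Möbius transformations of $x$ and by rescalings of the $\ell_\alpha$ and the $f_\alpha$. For (2.13) and for (1.6) we find, respectively,

$$[0k][ij]=\frac{\mathcal D_j-\mathcal D_i}{h^2}\,,\quad I_k=\frac{\mathcal D_j-\mathcal D_i}{\mathcal D_k}\,;\qquad\quad [0k][ij]=-\frac{\Delta_j^2-\Delta_i^2}4\,,\quad I_k=\frac{\Delta_j^2-\Delta_i^2}{\Delta_k^2}\,.$$

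Choose $\Delta_k=\sqrt{\mathcal D_k}$ and $J_k=(\Delta_i+\Delta_j)/2$. These parameters are nondegenerate. The two triples $[0k][ij]$ are proportional, so the zeros of the $\ell_\alpha$ and the points $e_\alpha$ have the same cross-ratio. Apply the Möbius transformation that identifies them.

The products $\kappa_k\kappa'_k$ now agree with those in (1.6). The rescaling $f_\alpha\to\lambda_\alpha f_\alpha$ multiplies $\kappa_k$ by $\lambda_i\lambda_j/(\lambda_0\lambda_k)$, and these three factors can be prescribed arbitrarily. So we can arrange $\kappa_k=\kappa'_k=-2\imath/\Delta_k$. Each $f_\alpha$ then has the form $X_\alpha+\nu_\alpha/(x-e_\alpha)$, where $\nu_\alpha\in\mathbb C$ and $X_\alpha$ is an invertible affine function of $Y_\alpha$. ■

# 3 Linear modules

In this section we work in $\mathcal S=\mathcal S_m$ and denote its component of degree one by $V_0$. For $s\in E$ define two subspaces of $V_0$:

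$$\mathbf B_s=\text{span of the coefficients of }g_{p(s)}(x)\,,$$

$$\mathbf N_s=\text{span of the coefficients of all }f_c(x)\text{ with }\textstyle\sum_\alpha c_\alpha p_\alpha(s-2\hbar)=0\,.$$

Choose also $c$ with $\sum c_\alpha p_\alpha(s-2\hbar)=1$ and put $H_s(x)=f_c(x)$. Then

$$f_\alpha(x)\equiv p_\alpha(s-2\hbar)H_s(x)\pmod{\mathbf N_s}\,.\tag{3.1}$$

**Lemma 3.1** *There is a finite set $\Sigma\subset E$ such that for $s\notin\Sigma$ we have $\mathbf B_s\subset\mathbf N_s$, these spaces have dimensions $m+1$ and $3m$, and:*

*(a) $g_{p(s+4\hbar)}(x)\,g_{p(s)}(y)$ is symmetric in $x,y$;*

*(b) $[\mathbf N_s,\mathbf N_s]_-\subset V_0\mathbf B_s$;*

*(c) $\mathbf N_{s-4\hbar}V_0\subset V_0\mathbf N_s$, and $H_{s-4\hbar}(x)H_s(y)$ is symmetric in $x,y$ modulo $V_0\mathbf N_s$.*

*Statement (a) holds for all $s$, already in $\mathcal R_m$.*

**Proof.** Let $b=p(s)$ and $P=p(s-2\hbar)$. We have $g_b(x)=xf_b(x)-f_{b'}(x)$ with $b'_\alpha=e_\alpha b_\alpha$. The vectors $b,b'$ are independent, and they are orthogonal to $P$ by (2.5). This gives the inclusion and the dimensions. Statement (a) follows from (2.2) and (2.6).

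*The rank of $L$.* We show that the map $a\mapsto L(a,b)$ has rank three for all but finitely many $s$. Its kernel is nonzero by (2.6). If it has dimension at least two, it contains a vector $a\neq0$ with $a_0=0$. Then (2.1) gives

$$a_ib_j=u_ka_kb_0\,,\qquad a_jb_i=v_ka_kb_0\,,$$

with constants $u_k,v_k$ that depend only on $J$. If only one coordinate of $a$ is nonzero, then $b_0=0$. Otherwise $a_ka_i\neq0$ for some cyclic triple. In that case $a_ib_j=u_ka_kb_0$ and $a_kb_j=v_ia_ib_0$ give $b_j^2=u_kv_ib_0^2$. Both cases occur for finitely many $s$ only.

Exchanging the arguments of $L$ only changes signs in (2.1). So the same argument applies to the map $a\mapsto L(P,a)$.

*Proof of (b).* The coefficient of $a_\gamma$ in $\sum_\beta L_{\alpha\beta}(a,b)P_\beta$ is given by the following table.

| $(\alpha,\gamma)$ | coefficient |
|---|---|
| $(\alpha,\alpha)$ | $\sum_\beta(e_\alpha-e_\beta)b_\beta P_\beta$ |
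| $(0,k)$, $(k,0)$ | $\frac12\big(U'_k\mp\imath J_kU_k\big)$ |
| $(i,j)$, $(j,i)$ | $\frac12\big((J_j-J_i)U_k\mp\imath U'_k\big)$ |

All entries vanish by (2.5). Hence the image of $a\mapsto L(a,b)$ lies in the three-dimensional space $\Lambda^2(P^\perp)$, and by the rank count it is the whole of that space. For $c,c'\in P^\perp$ choose $a$ with $L(a,b)=c\wedge c'$. Then (2.2) reads

$$[f_c(x),f_{c'}(y)]_-=\frac2{x-y}\big(g_a(x)g_b(y)-g_a(y)g_b(x)\big)\,.$$

The right-hand side has its coefficients in $V_0\mathbf B_s$.

*Proof of (c).* Assume that all $P_\alpha\neq0$, and work modulo $V_0\mathbf N_s$. By (3.1),

$$f_\alpha(x)f_\beta(y)\equiv a_\alpha(x,y)P_\beta\,,\qquad a_\alpha(x,y)=f_\alpha(x)H_s(y)\,.$$

The relation $C_{\alpha\alpha}=0$ shows that $a_\alpha$ is symmetric in $x,y$. Therefore

$$C_{\alpha\beta}\equiv a_\alpha P_\beta-a_\beta P_\alpha\,,\qquad T_{\alpha\beta}\equiv(e_\alpha-e_\beta)(a_\alpha P_\beta+a_\beta P_\alpha)\,,$$

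and (1.6) becomes $L(P,a)\equiv0$. By (2.6) and the rank count, $a_\alpha\equiv p_\alpha(s-6\hbar)\,h(x,y)$ with $h$ symmetric. Both assertions of (c) follow. ■

**Proposition 3.1** *The Hilbert series of $\mathcal S$ is coefficientwise at most $(1-t)^{-4m}$. If equality holds, then $\mathcal S$ is Koszul of global dimension $4m$.*

**Proof.** Let $s$ run over a coset of $4\hbar\mathbb Z$ that avoids $\Sigma$. Form an ordered basis $w_1(s),\dots,w_{4m}(s)$ of $V_0$ as follows. First take the $m+1$ coefficients of $g_{p(s)}(x)$ in the order of increasing degree. Then complete them to a basis of $\mathbf N_s$. Finally take the $m$ coefficients of $H_s(x)$ in the order of increasing degree.

Let $F_l(s)$ be the span of the first $l$ basis vectors. Parts (a), (b) and (c) of Lemma 3.1 give, in this order, the three cases of

$$F_l(s')\,w_{l+1}(s)\subset V_0F_l(s)\,,\qquad s'=\begin{cases}s+4\hbar\,,&0\le l\le m\,,\\ s\,,&m<l<3m\,,\\ s-4\hbar\,,&3m\le l<4m\,.\end{cases}$$

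Put $M_l(s)=\mathcal S/\mathcal SF_l(s)$. Right multiplication by $w_{l+1}(s)$ gives an exact sequence

$$M_l(s')(-1)\longrightarrow M_l(s)\longrightarrow M_{l+1}(s)\longrightarrow0\,,\tag{3.2}$$

where $(-1)$ is the shift of the grading. We have $M_{4m}(s)=\mathbb C$. By descending induction on $l$ and ascending induction on the degree, the Hilbert series of $M_l(s)$ is at most $(1-t)^{l-4m}$. For $l=0$ this is the first claim.

Suppose that equality holds for $M_0=\mathcal S$. By ascending induction on $l$, it then holds for all $M_l(s)$, and the first map in (3.2) is injective. Taking mapping cones, we see by induction that $M_l(s)$ has a linear free resolution of length $l$. The case $l=4m$ is the second claim. ■

# 4 The Hilbert series

Write $\check R_a(z)=P_{a,a+1}R_{a,a+1}(z)$, where $P_{a,a+1}$ is the permutation of two tensor factors. For $\mathbf z=(z_1,\dots,z_N)$ define the product, ordered from left to right,

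$$\mathbb K(\mathbf z)=\prod_{a=1}^N\Big(K_a(z_a)R_{a,a+1}(z_a+z_{a+1})\cdots R_{a,N}(z_a+z_N)\Big)\,.$$

Let $t_a$ exchange $z_a$ and $z_{a+1}$. The Yang-Baxter equation and one application of (1.4) give

$$\check R_a(z_a-z_{a+1})\,\mathbb K(\mathbf z)=\mathbb K(t_a\mathbf z)\,\check R_a(z_a-z_{a+1})\,.\tag{4.1}$$

In the free algebra, the entries of the difference of the two sides lie in $V^{\otimes(a-1)}\otimes\mathrm{Rel}\otimes V^{\otimes(N-a-1)}$.

We use Drinfeld's theorem [16, Chapter 6, Theorem 2.1]. Suppose that in a family of quadratic algebras the components of degrees $1,2,3$ have constant dimensions, and that one member is Koszul. Then for every $d$ the component of degree $d$ has constant dimension near that member.

**Proof of Theorem 1.1(1).** Fix $\tau$, put $n=4m+4$, and use the generators (2.11). As $\hbar\to0$, the matrix $R(z)/W_0(z)$ tends to the identity. So the entries of (1.4) tend to those of $[K_1(z),K_2(w)]_-$, which span $\Lambda^2V$. By Lemma 2.1, the family $\mathrm{Rel}$ extends holomorphically to $\hbar=0$, where it defines the polynomial ring.

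Take $N=3$. For a permutation $\pi$ let $\check R_\pi$ be the corresponding product of the matrices $\check R_a$. By the Yang-Baxter equation and unitarity, it is well defined up to a scalar. In the free algebra consider

$$\sum_{\pi}\mathrm{sgn}(\pi)\,\check R_\pi^{-1}\,\mathbb K(\pi\mathbf z)\,\check R_\pi\,.$$

Pairing $\pi$ with $t_1\pi$, and then with $t_2\pi$, shows that the entries of this matrix lie in $(\mathrm{Rel}\otimes V)\cap(V\otimes\mathrm{Rel})$. As $\hbar\to0$ they tend to the antisymmetrized products of entries of $K(z_1),K(z_2),K(z_3)$. These span $\Lambda^3V$ as $\mathbf z$ varies.

So for small $\hbar$ the intersection has dimension at least $\binom n3$, and by semicontinuity exactly $\binom n3$. Thus the component of degree three has constant dimension. By Drinfeld's theorem, $\dim(\mathcal R_m)_d=\binom{n+d-1}d$ for $\hbar$ near zero.

This dimension is the corank of a matrix that depends holomorphically on $\hbar$, so it is nowhere smaller than its generic value. Since the $\nu_\alpha$ are central, for every $\hbar$ with $4\hbar\notin\Gamma$ the Hilbert series satisfy

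$$(1-t)^{-4m-4}\le H_{\mathcal R_m}(t)\le(1-t)^{-4}H_{\mathcal S_m}(t)\le(1-t)^{-4m-4}\,.\tag{4.2}$$

Hence all these are equalities, and the $\nu_\alpha$ form a regular sequence. By Proposition 3.1, $\mathcal S_m$ is Koszul. The same proof applies to $\mathcal R_m$ if the $\nu_\alpha$ are placed at the beginning of each basis. ■

# 5 Central elements

## 5.1 Casimir elements

The quantum determinant of [18] takes the following form in our setting.

**Lemma 5.1** *In $\mathcal R_m$ we have $K(z)K(-z)=\Omega(z)\sigma_0$, and $\Omega(z)=\Omega(-z)$ is central.*

**Proof.** Put $w=-z$ in (1.4) and use $R(0)=2P_{12}$. This gives $R(2z)M_1=M'_2R(2z)$ for $M=K(z)K(-z)$ and $M'=K(-z)K(z)$. In Pauli components it implies

$$M^{0}=M'^{0}\,,\qquad W_0(2z)M^k=W_k(2z)M'^k\,,\qquad W_k(2z)M^k=W_0(2z)M'^k\,.$$

Hence $M^k=M'^k=0$.

Next put $Y(z)=R(z+w)K_2(w)R(z-w)^{-1}$. By unitarity, (1.4) reads $K_1(z)Y(z)=c(z)Y(-z)K_1(z)$, where $c(z)$ is a scalar and $c(z)c(-z)=1$. Applying this twice shows that $K_1(-z)K_1(z)$ commutes with $Y(z)$. So $\Omega(z)$ commutes with the entries of $K(w)$. ■

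Let $\psi$ and $\bar\psi$ be Baxter's vector and covector (A.4). By (A.5) and (2.4),

$$B_s(z):=\bar\psi(s-z)K(z)\psi(s+z)=-\frac{2\vartheta_0(z+\hbar)^2}{\vartheta_0(\hbar)^2}\,g_{p(s)}\big(x(z)\big)\,.\tag{5.1}$$

Let $s\notin\Sigma$, and let $v$ be the generator of $\mathcal S/\mathcal S\mathbf B_s$. By Lemma 3.1(b) and induction on $l$, the space $\mathbf B_s$ annihilates $\mathbf N_s^lv$, and the elements of $\mathbf N_s$ commute on it. So $\sum_l\mathbf N_s^lv$ is a cyclic module over the polynomial ring $\mathrm{Sym}(\mathbf N_s/\mathbf B_s)$.

**Lemma 5.2** *The elements $\Omega(z)$ act on $v$ by quadratic elements of $\mathrm{Sym}(\mathbf N_s/\mathbf B_s)$. These quadratic forms have no common zero except the origin.*

**Proof.** A linear form belongs to $\mathbf N_s$ exactly when it vanishes under all substitutions $f_\alpha(x)=p_\alpha(s-2\hbar)q(x)$, where $q$ is a numerical polynomial. By (A.5), the substitution $f_\alpha=p_\alpha(s')q$ gives

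$$K(z)=q\big(x(z)\big)\,\psi(s'-z-2\hbar)\,\bar\psi(s'+z+2\hbar)\,.\tag{5.2}$$

For $s'=s-2\hbar$ this matrix annihilates $\psi(s+z)$. So the entries of $K(z)\psi(s+z)$ lie in $\mathbf N_s$. By (5.1),

$$K(z)\psi(s+z)\equiv\psi(s-z)A(z)\pmod{\mathbf B_s}$$

with $A(z)\in\mathbf N_s/\mathbf B_s$. Applying $K(-z)$, we obtain $\Omega(z)v=A(-z)A(z)v$.

Let a linear functional on $\mathbf N_s/\mathbf B_s$ be a common zero. Its value on $A(z)$ is meromorphic in $z$, so this value vanishes identically. Extend the functional to $V_0$. We get numerical polynomials $f_\alpha(x)$ with $K(z)\psi(s+z)=0$ for all $z$.

In particular $\det K$ vanishes at $z$ and at $-z-2\hbar$. These two points have the same value of $x$, so

$$\sum_\alpha\epsilon_\alpha\frac{\vartheta_\alpha(z+2\hbar)^2}{\vartheta_\alpha(\hbar)^2}f_\alpha(x)^2=\sum_\alpha\epsilon_\alpha\frac{\vartheta_\alpha(z)^2}{\vartheta_\alpha(\hbar)^2}f_\alpha(x)^2=0\,.$$

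For generic $z$ these are two distinct quadrics containing the quartic $p(E)$, by (A.3), and their intersection is $p(E)$. A rational map $\mathbb P^1\to E$ is constant, hence $f_\alpha=p_\alpha(s')q$. If $q\neq0$, then (5.2) forces $s'=s-2\hbar$ in $E$. In either case the functional vanishes on $\mathbf N_s$. ■

## 5.2 Points of finite order

Suppose that $4\hbar$ has finite order $N$ in $E$. Since $4\hbar\notin\Gamma$, we have $N\geq3$. Define

$$Z_s(z)=B_{s+4(N-1)\hbar}(z_1)\cdots B_{s+4\hbar}(z_{N-1})B_s(z_N)\,,\qquad z_a=z+2(a-1)\hbar\,.\tag{5.3}$$

**Proposition 5.1** *In $\mathcal R_m$ the element $Z_s(z)$ commutes with $g_{p(s+4l\hbar)}(x)$ for all $l\in\mathbb Z$. If $N\geq4$, it is central.*

**Proof.** For arbitrary $\lambda,\mu$ and $\mathbf z$ put

$$\zeta=\bigotimes_{a=1}^N\psi\big(\lambda+z_a+2(N-a)\hbar\big)\,,\qquad \xi=\bigotimes_{a=1}^N\bar\psi\big(\mu-z_a+2(N-a)\hbar\big)\,,$$

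and let $\beta(\lambda,\mu)=\xi\,\mathbb K(\mathbf z)\,\zeta$. By (4.1), (A.6) and (A.7), $\beta(\lambda,\mu)$ is symmetric in $z_1,\dots,z_N$.

*Factorization.* Take $\lambda=s$ and $\mu=s+2(N-1)\hbar$. Move the vectors to the left and the covectors to the right through the $R$-matrices in $\mathbb K$. At $R_{ab}(z_a+z_b)$ with $a<b$, the vector in the space $a$ and the covector in the space $b$ have the arguments

$$\lambda+z_a+2(2N-a-b)\hbar\,,\qquad \mu-z_b+2(N-a-b+1)\hbar\,.$$

Their difference is $z_a+z_b$, so (A.8) applies at every step. It follows that $\beta(\lambda,\mu)$ equals the product (5.3) times a scalar. This scalar is independent of $s$, and it is nonzero for $z_a=z+2(a-1)\hbar$ with generic $z$. From now on we fix these values of the $z_a$.

*Periodicity.* Define the exponential factor $\varepsilon$ by $\psi(u+4N\hbar)=\varepsilon(u)\psi(u)$. The covector $\bar\psi$ has the same factor.

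For every $\lambda$ all the tensor factors of $\zeta$ are equal. The matrix $\check R(-2\hbar)$ is proportional to the antisymmetrizer. So (4.1) shows that $\mathbb K\zeta$ is a symmetric tensor. For $\mu=s+2(N-1)\hbar$ the factors of $\xi$ have the arguments $s-z+4l\hbar$ with $0\le l<N$. The shift $\mu\to\mu+4\hbar$ permutes them and replaces $l=0$ by $l=N$. Therefore, for every $\lambda$,

$$\beta(\lambda,\mu+4\hbar)=\varepsilon(s-z)\,\beta(\lambda,\mu)\,.$$

Now compute $\beta$ with the $z_a$ taken in the reverse order. Then all the factors of $\xi$ are equal, and $\xi\mathbb K$ is symmetric by (4.1). For $\lambda=s$ the factors of $\zeta$ have the arguments $s+z+4l\hbar$ with $0\le l<N$. Therefore, for every $\mu$,

$$\beta(s+4\hbar,\mu)=\varepsilon(s+z)\,\beta(s,\mu)\,.$$

Together these give $Z_{s+4\hbar}=\varepsilon(s-z)\varepsilon(s+z)Z_s$. By (A.5), the same factor appears in $B_{s+4N\hbar}(w)=\varepsilon(s-z)\varepsilon(s+z)B_s(w)$.

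*Commutation.* Repeated use of Lemma 3.1(a) gives $B_{s+4N\hbar}(w)Z_s=Z_{s+4\hbar}B_s(w)$. The common factor cancels, so $Z_s$ commutes with $B_s(w)$. All the $Z_{s+4l\hbar}$ are proportional, which proves the first claim.

If $N\geq4$ and $s$ is generic, the points $s+4l\hbar$ with $l=0,1,2,3$ are distinct, and their sum is nonzero in $E$. So the corresponding vectors $p$ span $\mathbb C^4$, and $Z_s$ is central. By continuity it is central for all $s$. ■

The case $N=3$ is treated at the end of Section 6.

# 6 The noetherian property and regularity

## 6.1 Finiteness over the center

The next lemma will be applied over $\mathbb C$ and over an algebraically closed field of positive characteristic. In the second case $Z_s(z)$ means the product (5.3) with each $B_s(z)$ replaced by $g_{p(s)}(x(z))$.

**Lemma 6.1** *Suppose that $4N\hbar=0$ in $E$ and that the elements $\Omega(z)$ and $Z_s(z)$ are central in $\mathcal R_m$. Suppose also that Lemmas 3.1 and 5.2 hold outside a finite set $\Sigma$. Then $\mathcal R_m$ and $\mathcal S_m$ are finite modules over finitely generated central subalgebras.*

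**Proof.** Let $I\subset\mathcal S$ be the ideal generated by all $\Omega(z)$ and $Z_s(z)$. By the graded Nakayama lemma it suffices to prove that $\mathcal S/I$ is finite-dimensional. For $\mathcal R_m$ one adds the $\nu_\alpha$ to the central elements.

Call a module $M$ *small* if $M/IM$ is finite-dimensional. Let $s$ run over a coset of $4\hbar\mathbb Z$ that avoids $\Sigma$. We shall use the following observation. As functions of a polynomial $q$ of bounded degree, the forms $\prod_aq(x(z_a))$ have no common zero except $q=0$, even if finitely many values of $z$ are omitted. So they generate an ideal of finite codimension.

*The module $\mathcal S/\mathcal S\mathbf N_s$ is small.* Let $v$ be its generator. By Lemma 3.1(c), its component of degree $l$ is annihilated by $\mathbf N_{s-4l\hbar}$ and is spanned by the coefficients of the symmetric polynomial $H_{s-4(l-1)\hbar}(x_1)\cdots H_s(x_l)v$. So the module is a quotient of the space of polynomials in the $m$ coefficients of a polynomial $H(x)$. On the component of degree $l$, the element $g_b(x)$ acts as multiplication by

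$$\sum_\alpha b_\alpha(x-e_\alpha)\,p_\alpha(s-2\hbar-4l\hbar)\cdot H(x)\,.$$

For $b=p(s'+4l\hbar)$ with generic $s'$, the scalar factor is a nonzero polynomial in $x$. So for almost all $z$ the vector $Z_{s'}(z)v$ is a nonzero multiple of $\prod_aH(x(z_a))$. The observation applies.

*The module $\mathcal S/\mathcal S\mathbf B_s$ is small.* Filter it by the submodules $\mathcal S\mathbf N_s^lv$, where $v$ is its generator. Each successive quotient is a quotient of a finite sum of shifted copies of $\mathcal S/\mathcal S\mathbf N_s$. By Lemma 5.2, $\mathbf N_s^lv\subset Iv$ for large $l$.

*The module $\mathcal S$ is small.* Filter it by the left ideals $\mathcal S\mathbf B^{(l)}$, where $\mathbf B^{(l)}=\mathbf B_{s+4(l-1)\hbar}\cdots\mathbf B_s$. The $l$-th quotient is a quotient of a finite sum of shifted copies of $\mathcal S/\mathcal S\mathbf B_{s+4l\hbar}$. By Lemma 3.1(a), $\mathbf B^{(l)}$ is the image of the space of forms of degree $l$ in the $m+1$ coefficients of a polynomial $q$. Multiples of $\prod_aq(x(z_a))$ are mapped into $\mathcal SZ_s(z)$. By the observation, $\mathbf B^{(l)}\subset I$ for large $l$. ■

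## 6.2 Reduction to positive characteristic

We use two known results. First, a connected graded noetherian PI algebra of finite global dimension over a field is a domain and is Artin-Schelter regular ([21, Theorem 1.1] and [9, Theorem 6.3]). Second, a Koszul algebra of polynomial growth and finite global dimension is Artin-Schelter regular if and only if its quadratic dual is Frobenius [19, Proposition 5.10].

**Proof of Theorem 1.1(2).** Fix $\tau$ and an arbitrary $\hbar$ with $4\hbar\notin\Gamma$. Rescale so that $x(z)=\wp(z+\hbar)-\wp(\hbar)$ and $J_k=x(\omega_k)$. Then $J_k$, $x(z)$ and the point $p(s)\in\mathbb P^3$ are rational functions of $\hbar,z,s\in E$.

*Choice of a prime.* Take a finitely generated subring $O\subset\mathbb C$ that contains $\imath$ and over which the following are defined: the curve $E$, its embedding by the $\vartheta_\alpha$, the function $\wp$, the points $\hbar$ and $\omega_k$, and a basis of the span of the $\Omega(z)$. After inverting finitely many elements of $O$ we may assume that:

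- $E$ is a smooth quartic over $O$, and $\wp$ is nonconstant on each fiber;
- the numbers $6$, $J_k$, $J_i-J_j$, $\Delta_k$ and $\vartheta_\alpha(\hbar)/\vartheta_\beta(\hbar)$ are units;
- in each geometric fiber the Casimir elements are central, and Lemmas 3.1 and 5.2 hold for all but finitely many $s$.

The last requirement can be met because it consists of finitely many constructible conditions, involving only degrees at most three, that hold at the generic point of $E$.

Choose a maximal ideal $\mathfrak m\subset O$ and a valuation ring $\mathcal O$ of $\mathbb C$ that dominates $O_{\mathfrak m}$. Its residue field $\Bbbk$ is algebraically closed, of characteristic $\ell\geq5$. Let $A_{\mathcal O}$ and $\bar A$ be the algebras given by the relations of $A$ over $\mathcal O$ and over $\Bbbk$. The field $O/\mathfrak m$ is finite, so the reduction of $\hbar$ has finite order.

The proof of Proposition 3.1 applies over $\Bbbk$ and bounds the Hilbert series of $\bar A$ from above by that of $A$. The opposite inequality holds for any reduction. Hence the graded components of $A_{\mathcal O}$ are free, and $\bar A$ is Koszul of finite global dimension.

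*Central elements of $\bar A$.* The reduction of $\hbar$ lifts to a point $\hbar'\in E(\mathbb C)$ of finite order. The kernel of reduction contains a point of order $\ell$, so we may assume that the order of $\hbar'$ is divisible by $\ell$. The parameters $J_k(\hbar')$ are congruent to $J_k(\hbar)$, hence nondegenerate. The order $N$ of $4\hbar'$ is at least $5$.

The algebra with parameter $\hbar'$ has the same reduction $\bar A$, and its form over $\mathcal O$ is also free. So Proposition 5.1 for $\hbar'$ shows that the elements $Z_s(z)$ are central after reduction. By Lemma 6.1, $\bar A$ is a finite module over a finitely generated central subalgebra. It is therefore noetherian and PI, and so it is an Artin-Schelter regular domain.

*Return to characteristic zero.* Let $I$ be a graded left or right ideal of $A$. Each component of $I\cap A_{\mathcal O}$ is a saturated submodule of a free module of finite rank, hence a direct summand. So the reduction of $I\cap A_{\mathcal O}$ is an ideal of $\bar A$ with the same Hilbert series as $I$. A strictly increasing chain of graded ideals therefore reduces to a strictly increasing chain. Thus $A$ is noetherian.

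Two nonzero homogeneous elements of $A$ can be rescaled so that they lie in $A_{\mathcal O}$ and have nonzero reductions. Their product then has a nonzero reduction. Thus $A$ is a domain.

Finally, the quadratic duals $A^!$ and $\bar A^!$ both have the Hilbert series $(1+t)^n$, so $A^!_{\mathcal O}$ is free. The determinants of the multiplication pairings $A^!_d\times A^!_{n-d}\to A^!_n$ are nonzero after reduction, hence nonzero. Thus $A^!$ is Frobenius and $A$ is Artin-Schelter regular. ■

**Proof of Theorem 1.1(3).** By Lemma 6.1 and Proposition 5.1, it remains to show that $Z=Z_s(z)$ is central when $N=3$. We may assume that $s$ is generic.

The vectors $p(s+4l\hbar)$ span a hyperplane $\sum h_\alpha b_\alpha=0$, and $Z$ commutes with $g_b(x)$ for all $b$ in this hyperplane. Hence $[Z,g_\alpha(x)]_-=h_\alpha D(x)$ for some polynomial $D$ with coefficients in $\mathcal R_m$. Choose $\alpha$ with $h_\alpha\neq0$. Since $\nu_\alpha$ is central, $D(e_\alpha)=0$.

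Let $b=p(s')$ be the fourth point of the quartic in the hyperplane. Then $p(s'+4\hbar)$ is not in the hyperplane. The commutator of $Z$ with the relation of Lemma 3.1(a) at $s'$ gives

$$D(x)g_b(y)=D(y)g_b(x)\,.$$

At $y=e_\alpha$ this reads $D(x)g_b(e_\alpha)=0$. Since $\mathcal R_m$ is a domain, $D=0$. ■

# 7 Relation to other elliptic algebras

## 7.1 Feigin-Odesskii algebras

**Proposition 7.1** *For $m\geq2$ the graded algebra $\mathcal S_m$ is not isomorphic to any $Q_{n,k}$.*

**Proof.** We would have $n=4m$. The Heisenberg group of order $n^3$ acts on $Q_{n,k}$ by automorphisms, and its action on the generators is irreducible [14]. So $(\mathbb Z/n)^2$ acts on the projective variety $X$ of one-dimensional representations. The stabilizer of a point is isotropic for the commutator pairing. Hence the size of each orbit is divisible by $n$.

For $\mathcal S_m$, a one-dimensional representation is a solution of $T_{\alpha\beta}=0$ with $g_\alpha(e_\alpha)=0$. That is, $g_\alpha=c_\alpha q(x)$ with $\deg q\le m$ and $c_\alpha q(e_\alpha)=0$. So the components of $X$ are

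$$X_S\cong\mathbb P^{|S|-1}\times\mathbb P^{m-|S|}\,,\qquad \emptyset\neq S\subset\{0,1,2,3\}\,,\quad |S|\le m\,,$$

where $c$ is supported on $S$ and $q(e_\alpha)=0$ for $\alpha\in S$. Consider the points that lie on the largest number of components. For them exactly one $c_\alpha$ is nonzero, and $q$ vanishes at $\min(m,4)$ of the points $e_\beta$. This set is invariant under all graded automorphisms.

For $m\geq4$ it spans a subspace of dimension $4(m-3)$, which contradicts irreducibility. For $m=2$ it consists of $12$ points, and $8$ does not divide $12$. For $m=3$ it consists of $12$ points, which must form one orbit. Each of them lies on two of the eight planes among the $X_S$, and the planes and points form the vertices and edges of a cube. No abelian group of symmetries of the cube is transitive on its edges. ■

## 7.2 Representations by difference operators

Let $\mathcal L(z)=\sum W_\alpha(z)S_\alpha\sigma_\alpha$ be the Lax operator of $\mathcal A$. The product $\mathcal L(z)\mathcal L(-z)$ is a scalar matrix with a central entry.

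**Proposition 7.2** *For $t\in\mathbb C$ and $m\geq0$, the matrix*

$$\vartheta_0(z+\hbar)^{-2}\,\mathcal L(z+t)K(z)\mathcal L(z-t)$$

*defines a homomorphism $\mathcal R_{m+1}\to\mathcal A\otimes\mathcal R_m$.*

**Proof.** This matrix satisfies (1.4) by [18]. By Theorem 1.2 it suffices to check that it has the form (2.11) with polynomials of degree at most $m+1$. Write

$$\mathcal L(z+t)\sigma_\beta\mathcal L(z-t)=\sum_\alpha M_{\alpha\beta}(z)\sigma_\alpha\,.$$

The function $M_{\beta\beta}$ is an even theta function of order two in $z+\hbar$. For $\alpha\neq\beta$ the function $M_{\alpha\beta}$ has the multipliers of $\vartheta_\alpha(z+2\hbar)\vartheta_\beta(z)$. It vanishes at $z=\omega_\beta$, because $\mathcal L(\omega_\beta-t)$ is proportional to $\sigma_\beta\mathcal L(-\omega_\beta-t)\sigma_\beta$. So it equals $\vartheta_\alpha(z+2\hbar)\vartheta_\beta(z)$ times an element of $\mathcal A$. The claim now follows from (2.4). ■

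For $m=0$ this realizes the relations (2.12) by quadratic elements of $\mathcal A$. It thus gives an $R$-matrix source for closed relations of the kind found in [13]. Iterating the homomorphism and using Sklyanin's difference operators [17], one obtains representations of $\mathcal R_m$ by difference operators in $m$ variables.

By (1.5), for every $c\in\mathbb C^4$ the coefficients of $f_c(x)$ commute with each other. For $m=1$, in the representation of [13], the operator $f_c$ is the one-body Ruijsenaars-van Diejen Hamiltonian up to an additive constant.

## Main notation

$\mathcal A$, $J_k$, $\Delta_k$ – the Sklyanin algebra and its parameters (1.1)–(1.2).

$\mathcal R_m$, $\mathcal S_m$ – the algebra (1.5)–(1.6) and its quotient by the $\nu_\alpha$. Their components of degree one are $V$ and $V_0$.

$f_\alpha$, $g_\alpha$ – the generating functions, related by $g_\alpha=(x-e_\alpha)f_\alpha$.

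$E=\mathbb C/2\Gamma$, $p(s)$ – the elliptic curve and its embedding in $\mathbb P^3$ (Section 2.2).

$L(a,b)$ – the bivector (2.1).

$\mathbf B_s\subset\mathbf N_s$ – the subspaces of $V_0$ defined in Section 3.

$\Omega(z)$, $Z_s(z)$ – the central elements of Section 5.

# Appendix A: elliptic functions

We use the Jacobi theta functions $\vartheta_\alpha=\theta_{\alpha+1}$ with quasi-periods $1,\tau$, and the half-periods $\omega_0=0$, $\omega_1=\frac12$, $\omega_2=\frac{1+\tau}2$, $\omega_3=\frac\tau2$.

**Addition formulae** (see [24, Chapter XXI]). In (A.1) and (A.2) we take $\{i,j,k\}=\{1,2,3\}$ with $j<k$:

$$\vartheta_j(0)\vartheta_k(0)\,\vartheta_0(u+v)\vartheta_i(u-v)=\vartheta_0(u)\vartheta_i(u)\vartheta_j(v)\vartheta_k(v)+\vartheta_j(u)\vartheta_k(u)\vartheta_0(v)\vartheta_i(v)\,,\tag{A.1}$$

$$\vartheta_j(0)\vartheta_k(0)\,\vartheta_j(u+v)\vartheta_k(u-v)=\vartheta_j(u)\vartheta_k(u)\vartheta_j(v)\vartheta_k(v)-\vartheta_0(u)\vartheta_i(u)\vartheta_0(v)\vartheta_i(v)\,.\tag{A.2}$$

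Jacobi's identity is

$$\sum_\alpha(-1)^{\delta_{\alpha,2}}\prod_{l=1}^4\vartheta_\alpha(u_l)=2\prod_{l=1}^4\vartheta_0\Big(\frac{u_1+u_2+u_3+u_4}2-u_l\Big)\,.\tag{A.3}$$

**Baxter's vectors.** Put

$$\psi(\lambda)=\begin{pmatrix}\theta_3(\frac\lambda2|\frac\tau2)\\-\theta_4(\frac\lambda2|\frac\tau2)\end{pmatrix},\qquad \bar\psi(\lambda)=\Big(\theta_4(\tfrac\lambda2|\tfrac\tau2),\ \theta_3(\tfrac\lambda2|\tfrac\tau2)\Big)\,.\tag{A.4}$$

Both are even in $\lambda$, and $\bar\psi(\mu)\psi(\lambda)=0$ exactly when $\mu=\pm\lambda$ in $E$. The product formulae for theta functions of modulus $\tau/2$ give

$$\psi(s-z)\bar\psi(s+z)=\sum_\alpha\imath^{\delta_{\alpha,2}}\vartheta_\alpha(s)\vartheta_\alpha(z)\,\sigma_\alpha\,.\tag{A.5}$$

Let $\varrho(z)=2\vartheta_0(z+2\hbar)/\vartheta_0(2\hbar)$. Baxter's relations [2] read

$$R(z)\,\psi(\lambda+z+2\hbar)\otimes\psi(\lambda)=\varrho(z)\,\psi(\lambda+z)\otimes\psi(\lambda+2\hbar)\,,\tag{A.6}$$

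$$\bar\psi(\lambda+z+2\hbar)\otimes\bar\psi(\lambda)\,R(z)=\varrho(z)\,\bar\psi(\lambda+z)\otimes\bar\psi(\lambda+2\hbar)\,,\tag{A.7}$$

$$\bar\psi_2(\lambda)R_{12}(z)\psi_1(\lambda+z)=-\varrho(-z-2\hbar)\,\psi_1(\lambda+z+2\hbar)\bar\psi_2(\lambda-2\hbar)\,.\tag{A.8}$$

To check (A.6), apply $\bar\psi(\lambda+z)$ in the first space, or $\bar\psi(\lambda+2\hbar)$ in the second space, to its left-hand side. Both results vanish by (A.5) and (A.3). The scalar factor is fixed by its multipliers and by $R(0)=2P_{12}$. The relation (A.7) is the transpose of (A.6). The relation (A.8) follows from (A.6) and the crossing property $W_\alpha(-z-2\hbar)=\epsilon_\alpha W_\alpha(z)$.
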